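# Anytime-Valid Detection of Sparse Anomalies with Unknown Distributions

Claude

*Autonomous unpublished manuscript*

**Abstract.** A few of $K$ data streams follow a law $Q$, and the others follow a law $P$. We ask how soon an anytime-valid test can detect the anomalies when neither law is known. For arbitrary laws, sparsity and time $t$, the answer is governed by one Hellinger information $I_t$. No distribution-free test has power while $I_t$ is small. A single permutation test has stopped with high probability once $I_t$ exceeds a universal multiple of $\ln(1/\alpha)+d\ln^4(eKt)$, where $d$ is the VC dimension of a class containing the level sets of $dQ/dP$. The exponent of $d$ is optimal. For fixed laws on the line we also find the sharp detection time, which is an explicit function of Rényi divergences. One rank-based test supermartingale attains it in probability and in expectation, without knowing $P$, $Q$ or the sparsity. The same holds for change detection.

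## 1. Introduction

A system that monitors thousands of sensors, wards or production lines seldom has a reliable model of normal behavior, and it knows even less about the next fault. What it can do is compare the streams with one another. This article determines how much can be detected by comparison alone.

We observe $X_{i,t}$, for streams $i\in[K]$ and times $t\ge1$, in a standard Borel space $\mathcal X$. Throughout, $K\ge2$. The vector $(X_{1,t},\dots,X_{K,t})$ is called column $t$. Under the alternative $\mathbf P_\varepsilon$, with $0<\varepsilon\le1/2$,

$$
B_1,\dots,B_K\overset{\rm iid}\sim\mathrm{Bernoulli}(\varepsilon),\qquad
X_{i,t}\sim\begin{cases}Q&\text{if }B_i=1,\\ P&\text{if }B_i=0,\end{cases}
\tag{1}
$$

and the observations are independent given the labels. We write $\mathbf P_s$ for this model conditioned on having exactly $s$ anomalous streams. The null hypothesis is

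$$
\mathcal H_0:\ \text{permuting the entries of any one column leaves the law of the array unchanged.}
$$

It contains every i.i.d. array. It also allows marginal laws that vary with time, and shocks common to all streams. A possibly randomized stopping time $\tau$, at which $\mathcal H_0$ is rejected, is a *distribution-free anytime-valid (AV) test* of level $\alpha$ if $\tau<\infty$ has probability at most $\alpha$ under every law in $\mathcal H_0$.

Pérez-Ortiz, Castro and Stoepker [20] treat (1) with $P=N(0,1)$ known and $Q=N(\delta,1)$. They point out that fixed-sample methods work under much weaker assumptions, and that making those methods sequential is difficult.

**Informal summary of contributions.** We identify the quantity that decides whether distribution-free detection is possible, with nonasymptotic bounds for arbitrary laws. We determine the cost of not knowing $P$ and the cost of not knowing $dQ/dP$. For fixed laws, we show that both costs vanish to first order.

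### 1.1. Preliminaries and related work

#### 1.1.1. Sparse anomalies with a specified model

For $\varepsilon=K^{-\beta}$, the Gaussian detection boundary [12, 5] is

$$
\rho(\beta)=\begin{cases}\beta-1/2&\text{if }1/2<\beta\le3/4,\\ (1-\sqrt{1-\beta})^2&\text{if }3/4<\beta<1.\end{cases}
$$

The oracle and adaptive tests of [20] stop near $t^\star=2\rho(\beta)\ln K/\delta^2$, in a regime where $t^\star$ is fixed. Chan [3] found optimal Gaussian change-detection delays, and Gong, Kipnis and Xie [7] allow a change in variance. Both assume a known normal law before the change. Hu et al. [11] obtain sharp offline constants for normal and Poisson streams; their Poisson constant has the same variational shape as (4) below.

Cai and Wu [2] and Kotekal [14] characterize general sparse mixtures with a known null through Hellinger distance and large deviations. At a fixed level, the oracle constant in (4) is what their theory gives when combined with Cramér's theorem. What is new here is that it can be attained without a model, at all levels and sparsities.

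#### 1.1.2. Distribution-free and anytime-valid tests

The closest work is fixed-sample. Stoepker et al. [23] calibrate higher criticism of stream means by permutation, and match the oracle in one-parameter exponential families. Stoepker, Castro and Arias-Castro [22] use mean ranks and quantify the resulting loss of power.

Universal outlier testing [17, 18] studies error exponents on a finite alphabet as $t\to\infty$ with $K$ fixed. The exponents approach those for a known typical law as $K$ grows. Sparse detection takes place earlier, often before any outlier can be identified. Bharti, Pal and Sulam [1] give global sequential tests for the means of many streams. Hájek [8] showed that ranks retain Bahadur efficiency in classical problems.

Several of our tools have precedents. Dividing a likelihood by its permutation average goes back to Lehmann and Stein [16]; see [13] for e-values. Lemma A.3 is related to the bounds of Han and Niles-Weed [9] for permutation mixtures. Quantizers that preserve the Hellinger distance between two laws appear in [21], and VC classes of likelihood-ratio sets in [4]. We need a different quantization result, for a mixture of products in which each coordinate is quantized separately. Its proof uses the three-circles theorem, in the spirit of population recovery [19].

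### 1.2. Evaluating distribution-free tests

Let $H^2(\mu,\nu)=1-\int\sqrt{d\mu\,d\nu}$. Under (1), the first $t$ observations of a stream have law $A_t$, and a single observation has law $M$, where

$$
A_t=(1-\varepsilon)P^t+\varepsilon Q^t,\qquad M=(1-\varepsilon)P+\varepsilon Q.
$$

A distribution-free test must rule out that all streams are normal with law $M$. It also needs some anomalous streams to be present. This suggests the information

$$
I_t=K\min\{\varepsilon,\ H^2(A_t,M^t)\}.\tag{2}
$$

For sharp constants we fix $P\ne Q$ and work under $\mathbf P_s$. Let $D_\lambda=D_\lambda(Q\|P)\in(0,\infty]$ be the Rényi divergence of order $\lambda$, so that $D_1$ is the Kullback–Leibler divergence. With $\ell=\ln(e/\alpha)$ and $1/\infty=0$, define

$$
T=\frac{\ell}{sD_1}+\sup_{0<\theta\le1}\frac{\big(\theta\ln(K/s)-\ln_+(s/\ell)\big)_+}{\theta D_{1+\theta}},
\qquad b=\ln K+\frac\ell s.\tag{3}
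$$

The natural time scale is $b$, and $T\le b/D_1$. If $s=K^{1-\beta+o(1)}$ and $\ell=K^{\zeta+o(1)}$ with $0\le\zeta<1-\beta$, then $T/\ln K$ tends to

$$
c^\star(\beta,\zeta)=\sup_{1<\lambda\le2}\frac{(\lambda\beta+\zeta-1)_+}{(\lambda-1)D_\lambda}.\tag{4}
$$

A Gaussian shift $\delta$ has $D_\lambda=\lambda\delta^2/2$, which gives $c^\star(\beta,0)=2\rho(\beta)/\delta^2$.

### 1.3. Summary of the main results

1. Proposition 2.1 and Theorem 2.4 show that $I_t$ governs distribution-free detection for all $K,t,\varepsilon,P,Q$. The gap between the two bounds is the VC dimension times a polylogarithmic factor.
2. Theorem 2.6 shows that a VC dimension of $K^\zeta$ delays detection exactly as much as the level $\exp(-K^\zeta)$ does.
3. Theorems 2.2 and 2.8 show that $T$ is the detection time of an oracle and that one rank test attains it. Corollary 2.9 is the version for change detection.

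### 1.4. Notation

We write $L=dQ/dP\in[0,\infty]$, and $L_t$ for the product of $L$ over $t$ observations. We set $\psi(\theta)=\theta D_{1+\theta}$ and $\psi(0)=0$. The law of an i.i.d. array with marginal $P$ is $\mathbf P_0$. Limits are taken as $K\to\infty$.

### 1.5. Outline

Section 2 states the results, first for oracle tests and then for adaptive tests. Section 3 discusses their limitations. The proofs are in Appendix A.

## 2. Results

### 2.1. Oracle tests

The first bound allows the test to be designed for the true alternative.

**Proposition 2.1.** Every distribution-free AV test of level $\alpha$ satisfies
$$\mathbf P_\varepsilon\{\tau\le t\}\le\alpha+\sqrt{2I_t}.$$

*Proof.* The i.i.d. arrays with marginals $P$ and $M$ both belong to $\mathcal H_0$. Use $\mathrm{TV}(\mu^K,\nu^K)^2\le2KH^2(\mu,\nu)$ and $H^2(A_t,P^t)\le\varepsilon$. ∎

When $P$ is known, the corresponding information is $J_t=KH^2(A_t,P^t)\le K\varepsilon$. The triangle inequality gives

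$$
\big|\sqrt{I_t}-\sqrt{J_t}\big|\le\sqrt{Kt\,H^2(M,P)}.\tag{5}
$$

Thus knowledge of $P$ adds at most the information in a pooled sample of size $Kt$ with no stream labels.

This addition can matter. With $h=d(Q-P)/dM$, we have the orthogonal expansion

$$
\frac{dA_t}{dM^t}-1=\sum_{J\subseteq[t],\,|J|\ge2}c_{|J|}\prod_{r\in J}h(x_r),\qquad c_k=\varepsilon(1-\varepsilon)^k+(1-\varepsilon)(-\varepsilon)^k.
$$

Here $|c_k|\le\varepsilon$ and $\mathbf E_Mh^2\le2\chi^2$, where $\chi^2=\chi^2(Q\|P)$. Hence $I_t\le2K\varepsilon^2(t\chi^2)^2$ whenever $t\chi^2\le1/2$. For a weak Gaussian shift with $0<\beta<1/2$, a distribution-free test therefore needs $t\delta^2\gtrsim K^{\beta-1/2}$. With $P$ known, the grand mean already succeeds when $t\delta^2\gg K^{2\beta-1}$.

The second bound applies even to tests that are valid only under $\mathbf P_0$.

**Theorem 2.2.** Fix $P\ne Q$ and $\eta>0$. Let $1\le s=o(K)$, and let $\alpha\in(0,1)$ depend arbitrarily on $K$. If $\mathbf P_0\{\tau<\infty\}\le\alpha$, then
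$$\mathbf P_s\{\tau\le T-\eta b\}\le\alpha+o(1).$$
Consequently, $\mathbf E_s\tau\ge(1-\alpha)T-o(b)$.

### 2.2. An adaptive permutation test

Let $\mathcal C$ be a class of measurable sets that contains $\emptyset$ and $\mathcal X$ and has VC dimension $d\ge1$. Call $(P,Q)$ a *$\mathcal C$-pair* if each set $\{L>c\}$, $0\le c<\infty$, agrees with a member of $\mathcal C$ outside a $(P+Q)$-null set. This places no restriction on $P$, and it requires neither moments nor absolute continuity. For example:

- all increasing likelihood ratios on $\mathbf R$ are covered with $d=1$;
- all likelihood ratios on $\mathbf R$ with $m$ monotone pieces are covered with $d\le2m$;
- all tilts $dQ\propto e^{\langle\theta,g\rangle}dP$ by a given map $g:\mathcal X\to\mathbf R^k$ are covered with $d\le k+1$.

Countably many classes can be combined by dividing $\alpha$ among them.

**Definition 2.3 (Permutation test).** At time $t$, put
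$$\Lambda=\ln(eKt),\qquad n=\lceil140\Lambda^3\rceil,\qquad N=(n+1)K^2t.$$
A *quantizer* is a map $x\mapsto\sum_{j\le n}\mathbf 1\{x\in C_j\}$ with $C_1,\dots,C_n\in\mathcal C$. A *grid point* $(\varepsilon',p,q)$ consists of a number $\varepsilon'\in(0,1)$ and two probability vectors on $\{0,\dots,n\}$, with all entries multiples of $1/N$. For the quantized $K\times t$ array $Y$, let

$$
a(Y)=\prod_{i\in[K]}\Big\{(1-\varepsilon')\prod_{r\le t}p(Y_{i,r})+\varepsilon'\prod_{r\le t}q(Y_{i,r})\Big\}.
$$

Let $\bar a(Y)$ be the average of $a$ over the $(K!)^t$ ways of permuting within columns. Then $\tau^{\mathcal C}$ is the first $t$ at which

$$
\max\frac{a(Y)}{\bar a(Y)}\ \ge\ \frac{t(t+1)}{\alpha}\,(Kt+1)^{dn}(N+1)^{2n+1}.\tag{6}
$$

The maximum is over quantizers and grid points, with $0/0=0$. As usual for VC classes, we assume that it is measurable.

**Theorem 2.4.** The test $\tau^{\mathcal C}$ is a distribution-free AV test of level $\alpha$. There is a universal constant $C$ such that the following holds for all $K\ge2$, $t\ge1$, $\alpha\in(0,1)$, $\varepsilon\in(0,1/2]$ and all $\mathcal C$-pairs $(P,Q)$. If

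$$
I_t\ge C\big\{\ln(1/\alpha)+d\ln^4(eKt)\big\},
$$

then

$$
\mathbf P_\varepsilon\{\tau^{\mathcal C}>t\}\le\frac{C\ln^2K}{I_t}.
$$

The laws may depend on $K$ in any way. In particular, the Gaussian detection time of [20] is attained by a test that makes no use of normality.

**Corollary 2.5.** Fix $\alpha$ and $\beta\in(1/2,1)$, and let $\varepsilon=K^{-\beta}$. Let $P=N(\mu,\sigma^2)$ and $Q=N(\mu+\delta\sigma,\sigma^2)$, where the parameters may depend on $K$ and $\delta\ge K^{-O(1)}$. Let $\mathcal C$ consist of the upper half-lines, $\emptyset$ and $\mathbf R$. Then, for every $\eta>0$,

$$
\mathbf P_\varepsilon\big\{\tau^{\mathcal C}\le\max(2,\lceil(1+\eta)t^\star\rceil)\big\}\to1,\qquad t^\star=\frac{2\rho(\beta)\ln K}{\delta^2}.
$$

The value $2$ is necessary because $I_1=0$.

### 2.3. The cost of a large class

To isolate the effect of $\mathcal C$, we hold the strength of the anomalies fixed. Let $P_0$ be uniform on $k$ points, and let $Q_0\ne P_0$ be a law on the same points. Given classes $\mathcal C_K$, let $\mathcal P_K$ be the set of $\mathcal C_K$-pairs for which the law of $dQ/dP$ under $P$ equals that of $dQ_0/dP_0$ under $P_0$. All these pairs share the same Rényi divergences.

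**Theorem 2.6.** Fix $\alpha$, $\beta\in(1/2,1)$ and $\zeta\in(0,1-\beta)$. Suppose that $\mathcal C_K$ has VC dimension $K^{\zeta+o(1)}$. Let $\varepsilon=K^{-\beta}$ and $t=\lfloor c\ln K\rfloor$ with $c>0$.

1. If $c>c^\star(\beta,\zeta)$, then $\inf_{\mathcal P_K}\mathbf P_\varepsilon\{\tau^{\mathcal C_K}\le t\}\to1$.
2. If $c<c^\star(\beta,\zeta)$, then all distribution-free AV tests of level $\alpha$ satisfy $\inf_{\mathcal P_K}\mathbf P_\varepsilon\{\tau\le t\}\le\alpha+o(1)$.

So the test of Definition 2.3 has the minimax constant for every such sequence of classes. Since $c^\star(\beta,\zeta)$ increases strictly with $\zeta$, the proof also shows that $d$ cannot be replaced by $d^{1-\eta}$ in Theorem 2.4.

### 2.4. An adaptive test supermartingale based on ranks

For fixed laws, no class needs to be specified. Let $\mathcal X=\mathbf R$; other standard Borel spaces reduce to this case through a Borel injection. Let $R_{i,t}\in[K]$ be the rank of $X_{i,t}$ in its column, with ties broken at random. A *score* is a function $f=e^g$ on $[0,1]$, where $g$ is a polynomial with rational coefficients. Put

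$$
W_{i,t}=\prod_{r\le t}\frac{f(R_{i,r}/K)}{\bar f},\qquad \bar f=\frac1K\sum_{j\le K}f(j/K),\qquad
E_t(\varepsilon,f)=\prod_{i\in[K]}(1-\varepsilon+\varepsilon W_{i,t}).\tag{7}
$$

**Definition 2.7 (Rank test).** Enumerate the scores as $f_1,f_2,\dots$, and let $m_K\to\infty$ arbitrarily slowly. Set

$$
E^{[1]}_t=\sum_{m\le m_K}\ \sum_{j\le\lceil2\ln K\rceil}\frac{E_t(e^{-j},f_m)}{m(m+1)\,j(j+1)}.
$$

Let $E_t^{[\nu]}$ be the same statistic computed from columns $\nu,\dots,t$, with empty products equal to one. Define

$$
E_t=\sum_{k\ge0}\frac{E_t^{[2^k]}}{(k+1)(k+2)},\qquad \tau^{R}=\inf\{t:E_t\ge1/\alpha\}.
$$

Given the tabulated scores, an update takes $O(m_KK\ln K\ln(2t))$ operations. The test is unaffected if each column is distorted by its own unknown increasing transformation.

**Theorem 2.8.** The test $\tau^R$ is a distribution-free AV test of level $\alpha$. Let $P,Q,s,\alpha$ be as in Theorem 2.2, and assume that

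$$
\lim_{\lambda\downarrow1}D_\lambda=D_1\qquad\text{or}\qquad\liminf\frac{\ln(s/\ell)}{\ln K}>0.\tag{8}
$$

Then, for every $p\ge1$,
$$\mathbf E_s\big[(\tau^R-T)_+^p\big]=o(b^p).$$

The first condition in (8) fails only if $D_1<\infty$ and $D_\lambda=\infty$ for all $\lambda>1$. The second holds for fixed $\alpha$ and $s=K^{1-\beta+o(1)}$ with $\beta<1$. In that standard regime, the rank test stops by $(c^\star(\beta,0)+o_P(1))\ln K$ for *every* pair $P\ne Q$, and no oracle has nontrivial power sooner. Conditioning on the number of anomalies gives the same conclusion under (1) with $\varepsilon=K^{-\beta}$.

Finally, suppose that the $s$ anomalous streams switch from $P$ to $Q$ at an unknown time $\nu$. The Pollak delay of a rule is $\sup_\nu\mathbf E[\tau-\nu+1\mid\tau\ge\nu]$. The Lorden delay is the larger quantity that also takes the worst case over the data before $\nu$. Let $\tau^\gamma$ start a rank test of level $1/\gamma$ at every time, and stop when one of them stops.

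**Corollary 2.9.** Fix $P\ne Q$. Let $1\le s=o(K)$ and $\gamma/\ln K\to\infty$, and define $T$ and $b$ with $\alpha=1/\gamma$. Every rule with $\mathbf E_0\tau\ge\gamma$ has Pollak delay at least $T-o(b)$. The rule $\tau^\gamma$ has mean at least $\gamma$ under every law in $\mathcal H_0$. Under (8), its Lorden delay is at most $T+o(b)$.

For Gaussian shifts this recovers the constants of Chan [3].

## 3. Conclusion and Discussion

The information $I_t$ determines when sparse anomalies can be detected by comparing streams. Not knowing the normal law costs at most the information in the pooled sample. Not knowing the likelihood ratio costs an amount of information equal to the VC dimension, up to logarithms. For fixed laws, neither cost changes the first-order detection time.

**Constants and computation.** The constant in Theorem 2.4 is very large, and we do not know the best power of the logarithm. The maximum in (6) is not computed efficiently. The rank test is cheap, but its guarantee is pointwise in $(P,Q)$, and its behavior at moderate $K$ depends on the ordering of the scores. We have not studied it numerically. Finding an efficient test with the guarantee of Theorem 2.4 is open.

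**Dependence.** Autocorrelation specific to each stream violates $\mathcal H_0$. Some restriction of this kind is necessary, because (1) itself consists of i.i.d. copies of one stationary process. The detection time under quantitative mixing assumptions remains to be found.

## Appendix A. Proofs

### A.1. Notation and standard facts

The distance $H$ is a metric, and $H^2\le\min(\mathrm{TV},\mathrm{KL},\chi^2/2)$. Its square is convex, is subadditive over products, and decreases under Markov kernels.

If $Z=d\mu/d\nu$, then $\mathbf E_\mu(\ln Z)_-\le\mathbf E_\mu Z^{-1}\le1$. Hence, for $x>0$,

$$
\mu\{\ln Z>x\}\le\frac{\mathrm{KL}(\mu\|\nu)+1}{x}.\tag{9}
$$

We also use $\ln(1+x)\le x^\theta/\theta$ for $x\ge0$ and $0<\theta\le1$.

Let $\Phi(y)=\max_{|c|\le1}(cy-c^2/2)$ be the Huber function. It equals $y^2/2$ for $|y|\le1$ and $|y|-1/2$ otherwise. For $y\ge-1$, its ratio to $\frac12(\sqrt{1+y}-1)^2$ lies in $[1,12]$. Therefore, for $\mu\ll\nu$,

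$$
H^2(\mu,\nu)\le\mathbf E_\nu\Phi\Big(\frac{d\mu}{d\nu}-1\Big)\le12H^2(\mu,\nu).\tag{10}
$$

From [6] we use the following facts for $\lambda\ge1$. The divergence $D_\lambda$ increases with $\lambda$ and satisfies data processing. It tends to $D_1$ as $\lambda\downarrow1$ if it is finite for some $\lambda>1$. Its restrictions to increasing σ-fields converge to its value on the σ-field that they generate.

When discussing $T$, we abbreviate
$$u=\ln(K/s),\qquad v=\ln_+(s/\ell),\qquad w=\ell/s.$$
For each $\eta>0$ there is a $\theta_0>0$, depending only on $\eta,P,Q$, such that

$$
T\le\frac w{D_1}+\sup_{\theta_0\le\theta\le1}\frac{(u-v/\theta)_+}{D_{1+\theta}}+\eta\ln K.\tag{11}
$$

This is trivial if $D_{1+\theta}=\infty$ for all $\theta>0$. Otherwise, the terms with $\theta<\theta_0$ are at most $(u-v/\theta_0)_+/D_1$, and we choose $\theta_0$ with $1/D_1-1/D_{1+\theta_0}\le\eta$.

### A.2. Proof of Theorem 2.2

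Let $t=\lfloor T-\eta b\rfloor$. We may assume that $t\ge1$, so that $D_1<\infty$ and $Q\ll P$. Let $S$ be the anomalous set, and let $L_{i,t}$ be the likelihood ratio of stream $i$. The likelihood ratio of $\mathbf P_s$ to $\mathbf P_0$ is $Z=\mathbf E_{S'}\prod_{i\in S'}L_{i,t}$, where $S'$ is a uniform set of size $s$.

A set $J$ is contained in $S'$ with probability at most $(s/K)^{|J|}$. Integrating out the normal streams therefore gives

$$
\mathbf E_s[Z\mid S,\text{ streams in }S]=\mathbf E_{S'}\prod_{i\in S\cap S'}L_{i,t}\le e^Y,\qquad Y=\sum_{i\in S}\ln(1+e^{-u}L_{i,t}).\tag{12}
$$

Put $c=\eta D_1/2$. By passing to subsequences, it suffices to treat two cases.

*Case 1: $w\ge cb$.* Since $T\le(u+w)/D_1$, we have $(tD_1-u)_+\le w-cb$. Thus

$$
Y\le s(\ln2+w-cb)+\sum_{i\in S}|\ln L_{i,t}-tD_1|.
$$

The last sum has mean $o(sb)$, by the $L^1$ law of large numbers and $t=O(b)$. By (12) and Markov's inequality, $\ln Z\le\ell-csb/2$ with probability tending to one. Hence
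$$\mathbf P_s\{\tau\le t\}\le\alpha e^{\ell-csb/2}+o(1)=o(1).$$

*Case 2: $w<cb$.* Apply (11) with $\eta/8$. It gives a $\theta\in[\theta_0,1]$ with $\psi(\theta)<\infty$ and $t\le(\theta u-v)/\psi(\theta)-\eta b/4$. Since $\psi(\theta)\ge\theta_0D_1$, we obtain $t\psi(\theta)\le\theta u-v-c'\ln K$ for a constant $c'>0$. By (12) and Jensen's inequality,

$$
\mathbf E_s\ln Z\le\mathbf E_sY\le\frac s\theta e^{t\psi(\theta)-\theta u}\le\frac{\ell K^{-c'}}{\theta_0}.
$$

If $\ell\le K^{c'/2}$, Pinsker's inequality completes the proof. Otherwise, data processing gives $\mathbf P_s\{\tau\le t\}\ln(1/\alpha)\le\mathbf E_s\ln Z+\ln2$, so the probability tends to zero. ∎

### A.3. Proof of Theorem 2.4

We use three lemmas. The first reduces to streams that are not too long. The second shows that quantization retains a constant fraction of the information. The third bounds the information lost by conditioning on the unordered columns.

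**Lemma A.1.** For every $t$ there is a $t'\le t$ with $I_{t'}\ge I_t/32$ and $t'H^2(P,Q)\le2+2\ln(64/\varepsilon)$.

**Lemma A.2.** Let $(P,Q)$ be a $\mathcal C$-pair. Suppose that $1/K\le\varepsilon\le1/2$, that $tH^2(P,Q)\le C_0\ln K$, and that $H^2(A_t,M^t)\ge4/K$. Then, for some quantizer, the quantized laws satisfy
$$H^2(A_t',M'^{\,t})\ge c\,H^2(A_t,M^t),$$
where $c>0$ depends only on $C_0$.

**Lemma A.3.** For a grid point $(\varepsilon',p,q)$, let $m=(1-\varepsilon')p+\varepsilon'q$. Then
$$\mathrm{KL}(\bar a\,\|\,m^{Kt})\le4tH^2(p,q)\ln(K+1).$$

*Proof of Theorem 2.4.* We first prove validity. Fix a $K\times t$ array and permute its columns independently and uniformly. The set of its entries does not change. By Sauer's lemma, at most $(Kt+1)^{dn}$ quantizers are distinct on that set. There are at most $(N+1)^{2n+1}$ grid points. For each quantizer and grid point, $a/\bar a$ has mean at most one over the permutations.

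Markov's inequality and a union bound show that (6) holds for a fraction at most $\alpha/(t(t+1))$ of the permutations. Averaging over a law in $\mathcal H_0$ and summing over $t$ proves validity.

For the power bound, $c$ and $C'$ denote positive universal constants. We take $C$ large, so that $K\varepsilon\ge I_t\ge1$. By Lemma A.1, we may replace $t$ by an earlier time and assume that $tH^2(P,Q)\le C_0\ln K$ with $C_0$ universal. Take the quantizer of Lemma A.2, and call the quantized laws $P'$ and $Q'$.

Round $(\varepsilon,P',Q')$ to a grid point with $|\varepsilon-\varepsilon'|\le1/N$ and $\mathrm{TV}(P',p),\mathrm{TV}(Q',q)\le n/N$. This moves each of $A'_t$ and $M'^{\,t}$ by at most $t(n+1)/N=K^{-2}$ in total variation. The law of $Y$ is therefore within $1/K$ of $a$. The triangle inequality for $H$ gives $tH^2(p,q)\le C'\ln K$ and

$$
I':=KH^2\big((1-\varepsilon')p^t+\varepsilon'q^t,\ m^t\big)\ge cI_t.
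$$

Now let $Y$ have law $a$. Markov's inequality for $\sqrt{m^{Kt}/a}$ gives

$$
\Pr\{\ln(a/m^{Kt})\le I'\}\le e^{I'/2}(1-I'/K)^K\le e^{-I'/2}.
$$

The ratio $\bar a/m^{Kt}$ is invariant under permutations within columns, so it has the same law under $a$ as under $\bar a$. By (9) and Lemma A.3,

$$
\Pr\{\ln(\bar a/m^{Kt})>I'/2\}\le C'\ln^2K/I'.
$$

Outside these two events, $\ln(a/\bar a)\ge I'/2$. The logarithm of the right side of (6) is at most $\ln(1/\alpha)+C'd\Lambda^4$, which is below $I'/2$ when $C$ is large. Returning to the true law adds at most $1/K\le1/I_t$ to the failure probability. ∎

#### A.3.1. Proof of Lemma A.1

We may assume that $P\neq Q$. Let $t_0\ge1$ be the least integer with $(1-H^2(P,Q))^{t_0}\le\varepsilon/64$. Then $t_0H^2(P,Q)\le1+\ln(64/\varepsilon)$. Take $t'=\min(t,2t_0)$. It suffices to show that $H^2(A_{2t_0},M^{2t_0})\ge\varepsilon/32$.

The event $F=\{dQ^{t_0}>dP^{t_0}\}$ satisfies $P^{t_0}(F)+Q^{t_0}(F^c)\le\varepsilon/64$. Record its indicator on each of two consecutive blocks of length $t_0$. Under $A_{2t_0}$, the law of this pair is within total variation $\varepsilon/32$ of $\mu=(1-\varepsilon)\delta_{00}+\varepsilon\delta_{11}$. Under $M^{2t_0}$, its law is $\nu=\mathrm{Bernoulli}(r)^2$ for some $r$.

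We claim that $H^2(\mu,\nu)\ge\varepsilon/8$:

- If $r<\varepsilon/2$, the point $11$ contributes $\frac12(\sqrt\varepsilon-r)^2\ge\varepsilon/8$.
- If $1-r<\varepsilon/2$, the point $00$ contributes at least as much.
- Otherwise, the points $01$ and $10$ together contribute $r(1-r)\ge\varepsilon/4$.

Data processing and the triangle inequality now give
$$H(A_{2t_0},M^{2t_0})\ge\sqrt{\varepsilon/8}-\sqrt{\varepsilon/32}=\sqrt{\varepsilon/32}.\qquad∎$$

#### A.3.2. Proof of Lemma A.2

The idea is that quantization is more informative than a slight shrinkage of $P$ and $Q$ toward $M$. An analyticity argument then shows that this shrinkage loses only a constant factor.

All expectations are under $M$ or $M^t$. Let
$$h=\frac{d(Q-P)}{dM}=\frac{L-1}{1-\varepsilon+\varepsilon L}.$$
Then $\mathbf Eh=0$, $|h|\le K$, and $h$ is a strictly increasing function of $L$. For a function $k$ on $\mathcal X$, define

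$$
G[k]=(1-\varepsilon)\prod_{r\le t}\big(1-\varepsilon k(x_r)\big)+\varepsilon\prod_{r\le t}\big(1+(1-\varepsilon)k(x_r)\big).
$$

For real $k$, put $\Psi(k)=\mathbf E\Phi(G[k]-1)$. Note that $G[h]=dA_t/dM^t$.

*Step 1: the quantizer.* Let $\eta=1/(16\Lambda^2)$. Cut the range of $h$ at the points $\pm(1+\eta)^j/(Kt)$ for $0\le j\le j_0$, where $j_0$ is the least integer with $(1+\eta)^{j_0}>K^2t$. Since $j_0\le1+64\Lambda^3$, there are at most $n$ cuts. The corresponding sets $\{h>c\}$ belong to $\mathcal C$ up to null sets. Padded with empty sets, they define a quantizer.

Let $h'$ be the conditional expectation of $h$ given the cell. Then $G[h']$ is the density of $A_t'$ with respect to $M'^{\,t}$.

Let $\tilde h$ equal $h'$ on the central cell and $h$ elsewhere. Then $|h-\tilde h|\le2/(Kt)$. The factors in $G[h]$ and $G[\tilde h]$ are probability densities, so telescoping gives $\mathbf E|G[h]-G[\tilde h]|\le2/K$. Since $\Phi$ is 1-Lipschitz, (10) gives

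$$
V:=\Psi(\tilde h)\ge\tfrac12H^2(A_t,M^t)\ge2/K.
$$

By (10) again, it remains to prove that $\Psi(h')\ge cV$.

*Step 2: comparison with shrinkage.* Let $0\le z\le z_0:=1/(1+\eta)$. We can write $z\tilde h=\lambda h'$, where $\lambda\in[0,1]$ has conditional mean $z$ given the cell. For every convex $\phi$,

$$
\mathbf E\phi(z\tilde h)\le z\mathbf E\phi(h')+(1-z)\phi(0)\le\mathbf E\phi(h'),
$$

where the last step uses $\mathbf Eh'=0$. The function $\Phi(G[k]-1)$ is convex in each $k(x_r)$ separately. Replacing one coordinate at a time gives

$$
\Psi(z\tilde h)\le\Psi(h')\qquad(0\le z\le z_0).\tag{13}
$$

*Step 3: a polynomial.* Let $\varphi=\Phi'(G[\tilde h]-1)\in[-1,1]$, and define

$$
g(z)=\mathbf E\big[\varphi\,(G[z\tilde h]-1)\big],\qquad z\in\mathbf C.
$$

From the definition of $\Phi$, we have $\mathbf E\varphi^2\le2V$ and $g(1)\ge V$. Suppose that $\Psi(h')\le\gamma^2V$ for some $\gamma\in(0,1]$. We will bound $\gamma$ from below. The inequality $\gamma|\varphi y|\le\gamma^2\varphi^2/2+\Phi(y)$ and (13) give

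$$
|g(z)|\le2\gamma V\qquad(0\le z\le z_0).\tag{14}
$$

For complex $y$, we have $|1+y|\le1+\operatorname{Re}y+\min(|y|^2/2,\,2|y|)$. Let $k$ be $-\varepsilon\tilde h$ or $(1-\varepsilon)\tilde h$, and let $|z|\le2$. Since $\mathbf Ek=0$ and $\tilde h$ is a conditional expectation of $h$,

$$
\mathbf E|1+zk|\le1+8\mathbf E\Phi(k)\le1+8\mathbf E\Phi((1-\varepsilon)h)\le1+96H^2(Q,M).
$$

Also $H^2(Q,M)\le H^2(P,Q)$. Multiplying over the $t$ coordinates, and writing $C_1=96C_0+1$, we obtain

$$
|g(z)|\le1+K^{96C_0}\le K^{C_1}V\qquad(|z|\le2).\tag{15}
$$

*Step 4: three circles.* The map $\xi\mapsto z_0(2+\xi+\xi^{-1})/4$ sends the circle $|\xi|=1$ onto $[0,z_0]$, and the circle $|\xi|=e$ into $\{|z|\le2\}$. It sends $e^\omega$ to $1$, where $\omega>0$ solves $\cosh\omega=1+2\eta$. Thus $\omega\le2\sqrt\eta=1/(2\Lambda)$.

Hadamard's three-circles theorem, with (14) and (15), gives

$$
1\le\frac{g(1)}V\le(2\gamma)^{1-\omega}K^{C_1\omega}\le(2\gamma)^{1-\omega}e^{C_1/2}.
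$$

Since $\omega\le1/2$, this forces $2\gamma\ge e^{-C_1}$. Hence $\Psi(h')\ge e^{-2C_1}V/4$. ∎

#### A.3.3. Proof of Lemma A.3

Let $\Sigma=\sum_iB_i$, where the labels have mean $\varepsilon'$. Let $c_\Sigma$ be the law of one column $y$ given $\Sigma$. Under $\bar a$, the columns are i.i.d. with law $c_\Sigma$ given $\Sigma$. By convexity and Jensen's inequality,

$$
\mathrm{KL}(\bar a\|m^{Kt})\le t\,\mathbf E\,\mathrm{KL}(c_\Sigma\|m^K)\le t\ln\mathbf E\frac{c_\Sigma(y)}{m^K(y)}.
$$

The last expectation is the squared $L^2$ norm of $c_\Sigma(y)/m^K(y)$ under the product of the laws of $\Sigma$ and $y$.

Let $\xi_i=(B_i-\varepsilon')/\sqrt{\varepsilon'(1-\varepsilon')}$. The Krawtchouk polynomials
$$k_j=\binom Kj^{-1/2}\sum_{|J|=j}\prod_{i\in J}\xi_i,\qquad 0\le j\le K,$$
form an orthonormal basis of the functions of $\Sigma$. By Parseval's identity and independence across streams,

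$$
\mathbf E\frac{c_\Sigma(y)}{m^K(y)}=\sum_{j=0}^K\mathbf E\big(\mathbf E[k_j\mid y]\big)^2=\sum_{j=0}^K\varrho^j,
$$

where
$$\varrho=\mathbf E\big(\mathbf E[\xi_1\mid y_1]\big)^2=1-\sum_{x:\,m(x)>0}\frac{p(x)q(x)}{m(x)}.$$

The Cauchy–Schwarz inequality gives $1-\varrho\ge(1-H^2(p,q))^2$. The logarithm of the sum is therefore at most
$$\min\{\ln(K+1),\,-2\ln(1-H^2(p,q))\}\le4H^2(p,q)\ln(K+1).\qquad∎$$

### A.4. Proofs of Corollary 2.5 and Theorem 2.6

We start with two standard large-deviation estimates.

**Lemma A.4.** Let $S_t$ be a sum of $t$ i.i.d. variables whose cumulant generating function $\phi$ is finite everywhere. If $t/\ln K\to c\in(0,\infty)$ and $\varepsilon=K^{-x+o(1)}$, then

$$
\mathbf E\min(1,\varepsilon e^{S_t})\ge K^{\kappa-o(1)},\qquad\kappa=\min_{0\le\theta\le1}\{c\phi(\theta)-\theta x\}.
$$

*Proof.* Let $\theta$ be a minimizer and put $y=c\phi'(\theta)-x$. The first-order conditions give $\min(0,y)=\theta y$. Under the law tilted by $\theta$, we have $Z:=\varepsilon e^{S_t}=K^{y+o_P(1)}$, so $Z^{-\theta}\min(1,Z)=K^{o_P(1)}$. The claim follows from
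$$\mathbf E\min(1,Z)=\varepsilon^\theta e^{t\phi(\theta)}\,\mathbf E_\theta\big[Z^{-\theta}\min(1,Z)\big].\qquad∎$$

**Lemma A.5.** Fix $Q\ll P$ with $Q\ne P$, and suppose that $\ln L$ has all exponential moments under $Q$. Let $\varepsilon=K^{-\beta}$ with $1/2<\beta<1$. Let $0\le\zeta<1-\beta$ and $t/\ln K\to c>0$. There is a $c'>0$ such that, for large $K$:

1. if $c>c^\star(\beta,\zeta)$, then $J_t\ge K^{\zeta+c'}$;
2. if $c<c^\star(\beta,\zeta)$, then $K\,\mathrm{KL}(A_t\|P^t)\le K^{\zeta-c'}$.

*Proof.* In the first case, $c\psi(\theta)-\theta\beta>\zeta-(1-\beta)$ on all of $[0,1]$. On $\{L_t\ge2\}$, we have $8\Phi(\varepsilon(L_t-1))\ge\min(\varepsilon^2L_t^2,\varepsilon L_t)$. Elsewhere this minimum is at most $4\varepsilon^2$. By (10),

$$
96J_t\ge K\varepsilon\,\mathbf E_Q\min(1,\varepsilon L_t)-4K\varepsilon^2.
$$

Lemma A.4 gives the claim.

In the second case, $c\psi(\theta)-\theta\beta<\zeta-(1-\beta)$ for some $\theta\in(0,1]$. Since $\mathbf E_P\ln(1-\varepsilon+\varepsilon L_t)\le0$,

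$$
\mathrm{KL}(A_t\|P^t)\le\varepsilon\,\mathbf E_Q\ln(1+\varepsilon L_t)\le\varepsilon^{1+\theta}e^{t\psi(\theta)}/\theta.\qquad∎
$$

*Proof of Corollary 2.5.* We may assume that $\eta<1$. Let $t=\max(2,\lceil(1+\eta)t^\star\rceil)$, so that $\ln t=O(\ln K)$. By Theorem 2.4, it suffices to show that $I_t$ grows at least like a power of $K$.

Adding Gaussian noise and rescaling reduces $\delta$, and cannot increase $I_t$. So we may assume that $t\delta^2=2(1+\eta)\rho(\beta)\ln K$. By sufficiency, $J_t$ depends on $(t,\delta)$ only through $t\delta^2$, and it increases with this product. Lemma A.5(1), applied to a unit shift, gives $J_t\ge K^{c'}$.

By (5), it remains to show that $KtH^2(M,P)\to0$. If $\delta^2\le(\beta-1/2)\ln K$, this quantity is at most $K\varepsilon^2t\delta^2e^{\delta^2}=o(1)$. Otherwise $t$ is bounded. Since $t\ge2$, we have $\delta^2\le(1+\eta)\rho(\beta)\ln K$, and $1+\eta<2$. Lemma A.5(2), applied to a unit shift, then gives $KH^2(M,P)\to0$. ∎

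*Proof of Theorem 2.6.* The information $I_t$ is constant on $\mathcal P_K$, and $KtH^2(M,P)=O(Kt\varepsilon^2)=o(1)$. Part 1 follows from Lemma A.5(1), (5) and Theorem 2.4.

For part 2, let $d$ be the VC dimension and put $m=\lfloor d/k\rfloor$. Identify a shattered set of size $mk$ with $[m]\times\mathbf Z_k$, and let $P$ be uniform on it. Write $L_0=dQ_0/dP_0$. For $\sigma\in\mathbf Z_k^m$, let $Q_\sigma$ have density $L_\sigma(j,y)=L_0(y+\sigma_j)$. Every pair $(P,Q_\sigma)$ belongs to $\mathcal P_K$.

Let $Z_\sigma$ be the likelihood ratio of the first $t$ columns relative to $\mathbf P_0$. Take $c'\le\zeta$ as in Lemma A.5(2), and put $x=K^{\zeta-c'/2}$. With $\sigma$ uniform, define

$$
\tilde Z=\mathbf E_\sigma\big[Z_\sigma\mathbf 1\{Z_\sigma\le e^x\}\big].
$$

By (9), $\mathbf E_0\tilde Z\to1$.

For independent $\sigma$ and $\sigma'$, the overlap $O=\mathbf E_P[L_\sigma L_{\sigma'}]$ is an average of $m$ independent variables in $[0,k]$, each with mean one. Hoeffding's inequality gives $\Pr\{O>1+1/t\}\le\exp(-2m/(kt)^2)$. When $O\le1+1/t$,

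$$
\mathbf E_0[Z_\sigma Z_{\sigma'}]=\big(1+\varepsilon^2(O^t-1)\big)^K\le e^{2K\varepsilon^2}.
$$

For every $\sigma$ and $\sigma'$, the product of the truncated ratios has $\mathbf P_0$-mean at most $e^x$. Hence

$$
\mathbf E_0\tilde Z^2\le e^{2K\varepsilon^2}+e^{x-2m/(kt)^2}\to1.
$$

Thus $\tilde Z\to1$ in $L^2(\mathbf P_0)$. The mixture $\mathbf E_\sigma Z_\sigma$ dominates $\tilde Z$ and has mean one, so it tends to one in $L^1(\mathbf P_0)$. The average power over $\sigma$ is therefore at most $\alpha+o(1)$. ∎

### A.5. Proof of Theorem 2.8

The main step is the following lemma, which does not assume (8).

**Lemma A.6.** Let $\eta>0$ and $t=O(b)$. Suppose that one of the following holds:

- (a) $t\ge(u+w)/D_1+\eta b$;
- (b) $t\ge T+\eta b$ and $\liminf v/\ln K>0$.

Then $\mathbf P_s\{\ln E_t^{[1]}\ge\ell\}\to1$.

*Proof of Theorem 2.8.* Under $\mathcal H_0$, the rank vectors are independent uniform permutations. Expanding (7) gives

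$$
E_t(\varepsilon,f)=\sum_{S\subseteq[K]}\varepsilon^{|S|}(1-\varepsilon)^{K-|S|}\prod_{i\in S}W_{i,t}.
$$

Maclaurin's inequality [10, Theorem 52] states that the average product over subsets of size $j$ of positive numbers is at most the $j$th power of their mean. Thus $\mathbf E\prod_{i\in S}f(R_{i,t}/K)\le\bar f^{|S|}$, and every term in the sum is a supermartingale. Consequently $E_t$ is a nonnegative supermartingale with $E_0\le1$. Ville's inequality proves validity.

Now take a subsequence along which $v/\ln K$ converges. If the limit is positive, use Lemma A.6(b). If it is zero, the first condition in (8) holds, so $T=(u+w)/D_1+o(b)$, and we use Lemma A.6(a). Since $E_t\ge E_t^{[1]}/2$ and $e^\ell>2/\alpha$, it follows that $(\tau^R-T)_+/b\to0$ in probability.

It remains to prove uniform integrability. For a level $\alpha'$, put $t(\alpha')=\lceil(1+1/D_1)\,b(\alpha')\rceil$. Lemma A.6(a) holds for every sequence of levels, so

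$$
\pi_K:=\sup_{0<\alpha'<1}\mathbf P_s\{E^{[1]}_{t(\alpha')}<1/\alpha'\}\to0.
$$

Let $\alpha_k=\alpha/((k+1)(k+2))$. Since $b(\alpha_k)\le b+2\ln(k+2)$, there is a $k_0$ with $2^{k_0}=O(b)$ such that $t(\alpha_k)\le2^k$ for all $k\ge k_0$. For these $k$, the component started at time $2^k$ causes a stop before time $2^{k+1}$, except with probability $\pi_K$.

Given the anomalous set, the blocks $[2^k,2^{k+1})$ are independent. By symmetry, the failure probabilities do not depend on that set. Hence

$$
\mathbf P_s\{\tau^R\ge2^{k+1}\}\le\pi_K^{\,k-k_0+1}\qquad(k\ge k_0).
$$

Every moment of $\tau^R/b$ is therefore bounded for large $K$, which completes the proof. ∎

#### A.5.1. Proof of Lemma A.6

*Step 1: reduction to the unit interval.* Break ties with independent uniform variables $V_{i,t}$. Let $F$ be the distribution function of $P$, and put

$$
U=F(X-)+V\{F(X)-F(X-)\}.
$$

Under $P$, the variable $U$ is uniform. Let $\tilde Q$ be its law under $Q$. We claim that the Rényi divergences of $\tilde Q$ from the uniform law are $D_\lambda$.

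Almost surely, $X=F^{-1}(U)$ unless $U$ lies in the countable set formed by $0$, $1$ and the flat levels of $F$. If $\tilde Q$ is absolutely continuous, this set is null under both laws, and data processing applies in both directions. Otherwise, the divergences are infinite for $U$, and hence also for $X$. This proves the claim.

Fix a score $f$. Rescaling it does not change (7), so assume that $\int f=1$. Put

$$
F_i=\prod_{r\le t}f(U_{i,r}),\qquad\Delta=\max_i|\ln W_{i,t}-\ln F_i|.
$$

The variables $U_{i,r}$ are nondecreasing in the ranks, and almost surely no normal stream is involved in a tie. If $\hat F_r$ is their empirical distribution function over the normal streams in column $r$, then
$$|R_{i,r}/K-U_{i,r}|\le s/K+\sup_{0\le x\le1}|\hat F_r(x)-x|.$$
The function $\ln f$ is Lipschitz and $\bar f=1+O(1/K)$. The Dvoretzky–Kiefer–Wolfowitz inequality therefore gives

$$
\mathbf E_s\Delta=O\big(t(s/K+K^{-1/2})\big)=o(b).\tag{16}
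$$

From now on we condition on the anomalous set $S$, so the $F_i$ are independent.

*Step 2: choice of scores.* Let $L^{(m)}$ equal $\tilde Q(I)/|I|$ on each dyadic interval $I$ of length $2^{-m}$. Put
$$\psi_m(\theta)=\ln\mathbf E_{\tilde Q}(L^{(m)})^\theta,\qquad D^{(m)}=\mathbf E_{\tilde Q}\ln L^{(m)}.$$
Then $\psi_m\uparrow\psi$ and $D^{(m)}\uparrow D_1$. Each $\psi_m$ is continuous, and $\psi_m(\theta)\ge\theta D^{(m)}$ by Jensen's inequality.

For every $m$ and $\epsilon_0>0$, there is a normalized score $f$ such that, for all $\theta\in[0,1]$,

$$
\mathbf E_{\tilde Q}\ln f\ge D^{(m)}-\epsilon_0,\qquad
\ln\mathbf E_{\tilde Q}f^\theta\ge\psi_m(\theta)-\epsilon_0,\qquad
\ln\!\int f^{1+\theta}\le\psi_m(\theta)+\epsilon_0.\tag{17}
$$

Indeed, $L^{(m)}$ satisfies (17) with no error. It takes finitely many values and is positive $\tilde Q$-almost surely. So $f_0=(1-a)L^{(m)}+a$ satisfies (17) with error $\epsilon_0/2$ when $a>0$ is small. The step function $\ln f_0$ is the pointwise limit of a uniformly bounded sequence of continuous functions, and hence of rational polynomials. Dominated convergence gives (17), uniformly in $\theta$.

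Below we use one fixed score and one value $\varepsilon=e^{-j}$ with $j\le\lceil2\ln K\rceil$. For such a choice,

$$
\ln E_t^{[1]}\ge\ln E_t(\varepsilon,f)-O(\ln\ln K).\tag{18}
$$

*Step 3: case (a).* Since $u+w\le b$, we can use (17) to choose $f$ with $t\,\mathbf E_{\tilde Q}\ln f\ge u+w+cb$ for a constant $c>0$. Take $\varepsilon=e^{-\lceil u\rceil}$. Then $E_t(\varepsilon,f)\ge(1-\varepsilon)^K\prod_{i\in S}\varepsilon W_{i,t}$. By (16) and Chebyshev's inequality,

$$
\ln E_t(\varepsilon,f)\ge\sum_{i\in S}\ln F_i-s(u+3+\Delta)\ge\ell+(c-o_P(1))\,sb.
$$

Together with (18), this proves the claim.

*Step 4: case (b), parameters.* Here $b\sim\ln K$. Passing to a subsequence, assume that $(t,u,v)/\ln K\to(\bar t,\bar u,\bar v)$, with $\bar t>0$ and $\bar v>0$. The hypothesis implies that
$$\bar t\psi(\theta)-\theta\bar u+\bar v>0\qquad\text{for every }\theta\in[0,1].$$

The sets on which this holds with $\psi_m$ in place of $\psi$ are open and increasing, and they cover $[0,1]$. By compactness, we can fix $m$ and $0<\delta<\min(1,\bar tD^{(m)})$ such that $\bar t\psi_m(\theta)-\theta\bar u+\bar v\ge3\delta$ on $[0,1]$. Define

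$$
\kappa=\min_{0\le\theta\le1}\{\bar t\psi_m(\theta)-\theta(\bar u+\delta)\},\qquad\Gamma=sK^\kappa.
$$

The choice of $\delta$ gives both $\kappa\ge2\delta-\bar v$ and $\kappa\ge-\bar u$. Hence

$$
\Gamma\ge\ell K^{2\delta-o(1)},\qquad\Gamma\ge K^{-o(1)}s^2/K.\tag{19}
$$

Choose $f$ from (17) with $\epsilon_0=\delta/(4\bar t)$, and take $\varepsilon=e^{-\lceil u+\delta\ln K\rceil}$. This is smaller than the true fraction $s/K$ by a factor of order $K^\delta$. The smaller value makes the gain on the anomalous streams dominate all losses, as we now show.

*Step 5: anomalous streams.* By Lemma A.4 and (17), the sum $\sum_{i\in S}\min(1,\varepsilon F_i)$ has mean at least $\Gamma K^{-\delta/4-o(1)}$, which tends to infinity. Its variance is at most its mean. Moreover,

$$
\ln(1-\varepsilon+\varepsilon W_{i,t})\ge-2\varepsilon+\tfrac12e^{-\Delta}\min(1,\varepsilon F_i).
$$

By (16), $\Delta=o_P(\ln K)$, and by (19), $s\varepsilon\le\Gamma K^{-\delta+o(1)}$. So the anomalous streams contribute at least $\Gamma K^{-\delta/3}$ to $\ln E_t(\varepsilon,f)$, with probability tending to one.

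*Step 6: normal streams.* Put $y_i=\varepsilon(F_i-1)$ for $i\notin S$. Convexity of $x\mapsto\ln(1-\varepsilon+\varepsilon F_ie^{-x})$ gives

$$
\sum_{i\notin S}\ln(1-\varepsilon+\varepsilon W_{i,t})\ge\sum_{i\notin S}\ln(1+y_i)-2\Delta\sum_{i\notin S}\varepsilon F_i.
$$

Since $\mathbf EF_i=1$, (16) and (19) bound the last term by

$$
O_P\big(tK^{-\delta}(s^2/K+s/\sqrt K)\big)=O_P\big(\Gamma K^{-\delta+o(1)}\big).
$$

Let $\theta$ attain the minimum that defines $\kappa$. We have $y_i^2/(1+y_i)\le2\varepsilon^2$ when $y_i<0$, and $y_i^2/(1+y_i)\le(\varepsilon F_i)^{1+\theta}$ otherwise. Also $\mathbf Ey_i=0$ and, by Jensen's inequality, $\varepsilon^2\le\mathbf E(\varepsilon F_i)^{1+\theta}$. Therefore

$$
\mathbf E\frac1{1+y_i}=1+\mathbf E\frac{y_i^2}{1+y_i}\le1+3\,\mathbf E(\varepsilon F_i)^{1+\theta}.
$$

By (17), $K\,\mathbf E(\varepsilon F_i)^{1+\theta}\le\Gamma K^{-3\delta/4+o(1)}$. Markov's inequality for $\prod_{i\notin S}(1+y_i)^{-1}$ shows that, with probability at least $1-1/K$,

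$$
\sum_{i\notin S}\ln(1+y_i)\ge-\Gamma K^{-3\delta/4+o(1)}-\ln K.
$$

Combining Steps 5 and 6 with (19), we obtain $\ln E_t(\varepsilon,f)\ge\Gamma K^{-\delta/2}\ge\ell K^\delta$ with probability tending to one. Now apply (18). ∎

### A.6. Proof of Corollary 2.9

Lorden's theorem [15, Theorem 2] concerns a test on i.i.d. data whose probability of ever stopping under the null is at most $1/\gamma$. It states that starting a copy at every time gives a rule with null mean at least $\gamma$, and with Lorden delay at most the mean of the original test under the alternative. Apply it to the rank vectors, conditionally on the anomalous set. Theorem 2.8 then gives both claims about $\tau^\gamma$.

For the lower bound, let $t=\lfloor T-2\eta b\rfloor$, and assume that $t\ge1$. Since $t=O(b)$ and $\gamma/\ln K\to\infty$, we have $\alpha':=t/\gamma\to0$. As in [3, Lemma 1], there is a $\nu$ with $\mathbf P_0\{\tau\ge\nu\}>0$ and

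$$
\mathbf P_0\{\tau<\nu+t\mid\tau\ge\nu\}\le\alpha'.
$$

Otherwise we would have $\mathbf E_0\tau<t\sum_{k\ge0}(1-\alpha')^k=\gamma$.

Given $\tau\ge\nu$, the data before time $\nu$ act as independent randomization. The event $\{\tau<\nu+t\}$ is thus a test of level $\alpha'$ based on $t$ columns. Replacing $1/\gamma$ by $\alpha'$ changes each of $v$ and $w$ by at most $\ln t=o(b)$. By (11), it changes $T$ by $o(b)$.

By Theorem 2.2, this event has conditional probability tending to zero when the change occurs at $\nu$. The Pollak delay is therefore at least $(1-o(1))t$. Let $\eta\downarrow0$. ∎
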